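# Parameter Synthesis for One-Counter Automata Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider one-counter automata whose updates may add or subtract parameters. The synthesis problem asks for parameter values under which every infinite run meets a given condition. The main theorem of Pérez and Raha (CSL 2022) places this problem in 2NEXP for reachability, Büchi, coBüchi and safety conditions. We do not give a simpler proof of that theorem, because it is false. Instead, (i) we show that all four problems are undecidable, by a short reduction from Hilbert's tenth problem that uses one gadget with two loops. Then, (ii) we determine how much of the theorem survives: the problems are decidable if at most one parameter occurs in updates on cycles, and undecidable if two do. Finally, (iii) we identify the step at which the published proof fails.

## 1 Introduction

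A one-counter automaton with parameters models a program that has one counter and some read-only inputs. Even for very small programs of this kind, the set of safe inputs can have a non-trivial arithmetic structure.

```python
def check(b, w):          # b >= 1, w >= 0
    i = w + b - 1
    while nondet():
        i -= 1
    if i > w:
        while i >= b:
            i -= b
        assert i != 0
```

Some execution violates the assertion exactly when a multiple of $b$ lies strictly between $w$ and $w+b$. Hence *all* executions are safe exactly when $b$ divides $w$. A small variation of the program searches for a positive common multiple of two inputs below a third one. Safety can therefore express least common multiples, and these define multiplication.

The existential question, whether some run reaches a given state under some parameter values, is well understood. Haase et al. [7] proved it decidable using existential Presburger arithmetic with divisibility, and Barros et al. [1] recently proved it NEXP-complete. Synthesis quantifies universally over runs and was left open by Göller et al. [5].

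The work closest to ours is that of Göller et al. [5, 6], who reduced Hilbert's tenth problem to model checking these automata against the branching-time logics CTL and EF. We follow their plan of treating parameters as unknowns and checking arithmetic relations with gadgets. Their logics can both assert and deny reachability, whereas we have only one denial at our disposal. Obtaining squares from least common multiples is an idea of Robinson [12], also used in [3, 11]. The program above is an operational form of witnessing non-divisibility by a non-zero remainder, called Lechner's trick in [11].

**Problems in the literature.** Lechner [8] translated the complement of synthesis into a fragment of arithmetic that had been claimed decidable in [3]. Pérez and Raha [11] observed that this fragment is undecidable. They proposed a translation into a smaller one, the Bozga–Iosif–Lechner (BIL) fragment. From it they derived a 2NEXP bound for the four basic conditions [11, Theorem 10] and a 3NEXP bound for LTL [11, Corollary 17].

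Both bounds are false, and we know of no earlier refutation. They rest on a normal form for the reachability relation [11, Proposition 12] that does not hold. Our results do not contradict those of [11] on the BIL fragment itself, or on automata whose parameters occur only in tests.

| Automata | Claimed in [11] | This paper |
|---|---|---|
| Unrestricted | in 2NEXP | undecidable (Thm. 4) |
| Two loop parameters | in 2NEXP | undecidable (Thm. 7) |
| One loop parameter | in 2NEXP | decidable (Thm. 7) |
| One parameter in total | in 2NEXP | in 2NEXP (Thm. 7) |

*Table 1. Reachability, Büchi, coBüchi and safety synthesis. A loop parameter is one that occurs in an update on a cycle.*

**Our contribution.** In Section 2 we express Diophantine equations using constraints of a single form. After the definitions of Section 3, we check such constraints with an automaton in Section 4. This completes the refutation, whose only external ingredient is the MRDP theorem. Section 5 locates the boundary of decidability in terms of loop parameters, and Appendix A gives a counterexample to the normal form of [11].

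## 2 Diophantine Equations and Excluded Multiples

Variables range over $\mathbb N=\{0,1,\dots\}$. A *term* is an expression $c+c_1x_1+\dots+c_nx_n$ with $c,c_1,\dots,c_n\in\mathbb N$. It is *positive* if $c\ge1$. For terms $f,g$ and positive terms $a,b$, define

$$M(g,f,a,b)\iff \exists m\in\mathbb N:\quad g<m<f\ \land\ a\mid f-m\ \land\ b\mid m .$$

An *exclusion* is a constraint $\lnot M(g,f,a,b)$. We call $a$ and $b$ its *moduli*.

**Theorem 1.** *It is undecidable whether a finite conjunction of exclusions has a solution. This holds even for a family of conjunctions that differ only in the constant parts of their terms.*

We will derive this from the following classical result.

**Theorem 2 (MRDP [10]).** *For every recursively enumerable set $S\subseteq\mathbb N$ there is an integer polynomial $P$ such that $n\in S$ if and only if $P(n,x_1,\dots,x_k)=0$ has a solution in $\mathbb N^k$.*

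Exclusions express order, divisibility and least common multiples.

**Lemma 3.** *Let $f,g$ be terms and $a,b$ positive terms. Under every valuation:*

1. *$f\le g$ if and only if $\lnot M(g,f+1,1,1)$;*
2. *$b\mid g$ if and only if $\lnot M(g,g+b,1,b)$;*
3. *for positive $f$, we have $f=\operatorname{lcm}(a,b)$ if and only if $a\mid f$, $b\mid f$ and $\lnot M(0,f,a,b)$.*

*Proof.* (1) An integer $m$ with $g<m\le f$ exists exactly when $g<f$.

(2) Exactly one of $g,g+1,\dots,g+b-1$ is a multiple of $b$, and $M(g,g+b,1,b)$ says that it is not $g$.

(3) Suppose $f$ is a common multiple of $a$ and $b$. Then $a\mid f-m$ is equivalent to $a\mid m$. So $M(0,f,a,b)$ says that there is a smaller positive common multiple. ∎

*Proof of Theorem 1.* A *square system* is a finite conjunction of equations $f=g$ between terms and equations $y=x^2$ between variables.

Every polynomial equation can be turned into an equisatisfiable square system. Move the monomials with negative coefficients to the other side, and name all intermediate products by fresh variables. Then replace each equation $z=xy$ by

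$$u=x+y,\qquad u'=u^2,\qquad x'=x^2,\qquad y'=y^2,\qquad u'=x'+y'+2z,$$

where $u,u',x',y'$ are fresh.

Every square system is equivalent to a conjunction of exclusions. Indeed, $f=g$ is a pair of inequalities, and since consecutive integers are coprime,

$$y=x^2\iff y+3x+2=\operatorname{lcm}(x+1,x+2).\tag{1}$$

Lemma 3 covers both cases.

Finally, take $P$ from Theorem 2 for an undecidable $S$. Translate $P(x_0,x_1,\dots,x_k)=0$ once, and add the two exclusions that express $x_0=n$. The result has a solution exactly when $n\in S$, and only its constant parts depend on $n$. ∎

## 3 Succinct One-Counter Automata with Parameters

We use the model of [11, Section 3]. A *succinct one-counter automaton with parameters* (SOCAP) $\mathcal A=(Q,T,\delta,X)$ consists of a finite directed graph $(Q,T)$, a finite set $X$ of parameters, and a labelling $\delta$ of the transitions $T\subseteq Q\times Q$. Each label is one of the following, where $x\in X$:

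- an *update* $+x$, $-x$, or $+c$ with $c\in\mathbb Z$ written in binary;
- the *zero test* $=0$;
- a *parametric test* $=x$ or $\ge x$.

A *configuration* is a pair in $Q\times\mathbb N$. Given a valuation $V:X\to\mathbb N$, a *$V$-run* is a finite or infinite sequence of configurations that follows transitions, with each $x$ read as $V(x)$. An update adds its value to the counter and is enabled if the result is non-negative. A test leaves the counter unchanged and is enabled if the counter satisfies it. The *weight* $w(\pi)$ of a path $\pi$ is the sum of its updates.

**Synthesis problems.** Let $F\subseteq Q$. An infinite run satisfies

- *reachability* if it visits $F$;
- *safety* if it never visits $F$;
- the *Büchi* condition if it visits $F$ infinitely often;
- the *coBüchi* condition if it visits $F$ finitely often.

Each condition gives a *synthesis problem*: given $\mathcal A$, $F$ and $q_0\in Q$, is there a valuation $V$ for which every infinite $V$-run from $(q_0,0)$ satisfies the condition? In LTL synthesis, the condition is an LTL formula over labels of the states.

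## 4 Encoding Exclusions into Synthesis Problems

We now prove our main result.

**Theorem 4.** *The reachability, Büchi, coBüchi and safety synthesis problems for SOCAP are all undecidable. This holds even for a family of automata without parametric tests that differ only in their constant updates.*

The automaton will guess a violated exclusion and use its counter to find the witness $m$. Call a state a *sink* if its only outgoing transition is a self-loop labelled $+0$.

**Proposition 5.** *From exclusions $\lnot M_1,\dots,\lnot M_k$ over variables $X$, one can construct a SOCAP with parameters $X$, no parametric tests, a state $q_0$, and two sinks $\mathsf{good}$ and $\mathsf{bad}$, such that for every valuation $V$:*

1. *every infinite $V$-run from $(q_0,0)$ reaches one of the two sinks;*
2. *some $V$-run from $(q_0,0)$ reaches $\mathsf{bad}$ if and only if $V$ satisfies some $M_i$.*

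*Every parameter that occurs on a cycle occurs in a modulus. Changing the constant parts of the terms changes only constant updates.*

We first deduce the theorem and then give the construction.

*Proof of Theorem 4.* Apply Proposition 5 to a conjunction from Theorem 1. Take $F=\{\mathsf{good}\}$ for reachability and Büchi, and $F=\{\mathsf{bad}\}$ for safety and coBüchi.

If $V$ solves the conjunction, then every infinite $V$-run avoids $\mathsf{bad}$ and eventually stays in $\mathsf{good}$. It thus satisfies all four conditions.

Otherwise, some $V$-run reaches $\mathsf{bad}$. It extends to an infinite run that stays there and never visits $\mathsf{good}$. This run violates all four conditions.

So each synthesis instance is positive exactly when the conjunction has a solution. ∎

### 4.1 The gadget

For a term $h=c+\sum_i c_ix_i$, let $q\overset{+h}{\Longrightarrow}q'$ denote a path through fresh intermediate states. It consists of the update $+c$ followed by $c_i$ copies of $+x_i$ for each $i$. Define $q\overset{-h}{\Longrightarrow}q'$ in the same way with all signs reversed. The counter never increases along the latter path, so it can be traversed exactly when the counter is at least $h$.

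The gadget for $M(g,f,a,b)$ has fresh states $p,p',r$ and consists of the path

$$q_0\ \overset{+f}{\Longrightarrow}\ p\ \overset{-(a+g+1)}{\Longrightarrow}\ p'\ \overset{+(g+1)}{\Longrightarrow}\ r\ \xrightarrow{\ =0\ }\ \mathsf{bad}$$

together with two loops,

$$p\ \overset{-a}{\Longrightarrow}\ p\qquad\text{and}\qquad r\ \overset{-b}{\Longrightarrow}\ r .$$

### 4.2 Putting the gadgets together

*Proof of Proposition 5.* Take one gadget for each $M_i$, sharing only $q_0$ and the sink $\mathsf{bad}$. Add the sink $\mathsf{good}$, with a $+0$ transition to it from every non-sink state. In particular, no run is ever blocked. The last two assertions of the proposition are immediate. Now fix $V$.

Apart from the sink loops, the only simple cycles are the two loops of each gadget. Each of them lowers the counter by at least one, because $a$ and $b$ are positive. A run that leaves such a loop cannot return to it. This proves (1).

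For (2), consider the gadget for $M(g,f,a,b)$. A run enters $p$ with counter value $f$. Suppose it takes the first loop $j\ge0$ times and then proceeds to $r$. It passes $p'$ with value $m-g-1$ and enters $r$ with value $m$, where

$$m=f-(j+1)a .$$

Between $p$ and $r$ the counter is lowest at $p'$, so this is a legal run exactly when $m>g$. The possible values on entering $r$ are therefore the $m$ with $g<m<f$ and $a\mid f-m$. From $(r,m)$, the state $\mathsf{bad}$ is reachable exactly when $b\mid m$. Hence the gadget leads to $\mathsf{bad}$ if and only if $M(g,f,a,b)$ holds. ∎

Since safety is expressible in LTL, we also obtain the following.

**Corollary 6.** *LTL synthesis for SOCAP is undecidable, already for the fixed formula $\mathbf G\,\lnot\mathsf{bad}$.*

## 5 One-Counter Automata with Few Loop Parameters

Call $x$ a *loop parameter* if $+x$ or $-x$ labels a transition on a cycle of $(Q,T)$. The other parameters may occur in any test, and in updates outside cycles. The number of loop parameters determines whether synthesis is decidable.

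**Theorem 7.** *The reachability, Büchi, coBüchi and safety synthesis problems are*

1. *undecidable for SOCAP with two loop parameters;*
2. *decidable for SOCAP with at most one loop parameter, and in 2NEXP for SOCAP with one parameter in total.*

### 5.1 Two loop parameters

We pack all the numbers to be squared into one number, using the Chinese-remainder coding behind Gödel's $\beta$-function.

*Proof of Theorem 7(1).* Take a square system whose squaring equations are $y_i=x_i^2$ for $1\le i\le k$. Introduce fresh variables $s,s',t,t',u_i,v_i$, and write $m_j$ for the term $1+js$. Keep the linear equations. Replace the squaring equations by $s'=s^2$, $t'=t^2$ and, for each $i$ and each $j\in\{2i-1,2i\}$,

$$x_i\le s,\quad y_i\le s',\quad t=x_i+u_i,\quad t'=y_i+v_i,\quad m_j\mid u_i,\quad m_j\mid v_i .$$

By Lemma 3 and (1), the new system is equivalent to a conjunction of exclusions whose moduli mention only $s$ and $t$. Proposition 5 then gives an automaton with two loop parameters. By the proofs of Theorems 1 and 4, it remains to show that the two systems are equisatisfiable.

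In a solution of the new system, $y_i\equiv t^2\equiv x_i^2$ modulo both $m_{2i-1}$ and $m_{2i}$. These moduli are coprime, since $2i\,m_{2i-1}-(2i-1)\,m_{2i}=1$, and their product exceeds $s^2$. Both $y_i$ and $x_i^2$ lie in $[0,s^2]$, so they are equal.

Conversely, take a solution of the old system. Let $s$ be a positive multiple of $(2k)!$ that is at least every $x_i$. A prime dividing $m_j$ and $m_l$, for $1\le j<l\le2k$, would divide $(l-j)s$, hence $s$, hence $1$. So $m_1,\dots,m_{2k}$ are pairwise coprime. The Chinese remainder theorem gives $t\ge s$ with $t\equiv x_i\pmod{m_{2i-1}m_{2i}}$ for all $i$. Setting $s'=s^2$, $t'=t^2$, $u_i=t-x_i$ and $v_i=t^2-x_i^2$ solves the new system. ∎

### 5.2 One loop parameter

This part relies on a substantial external result. *One-parametric Presburger arithmetic*, written $\mathrm{PA}[t]$, is first-order logic over $\langle\mathbb Z,0,1,+,\le\rangle$ extended with the function $y\mapsto t\cdot y$. Here $t$ is a distinguished integer variable that is never quantified.

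**Theorem 8 (From [2] and [9, Theorem 2]).** *It is decidable whether a $\mathrm{PA}[t]$ formula is satisfiable for some value of $t$. Deciding whether an existential $\mathrm{PA}[t]$ formula is satisfiable for every value of $t$ is in coNEXP.*

**Proposition 9.** *Let $\mathcal A$ have no loop parameter other than $t$. For each of the four conditions, one can construct in exponential time an existential $\mathrm{PA}[t]$ formula $\Phi$ over the parameters such that a valuation $V$ satisfies $\Phi$ if and only if some infinite $V$-run from $(q_0,0)$ violates the condition.*

*Proof of Theorem 7(2).* The instance is positive exactly when $\lnot\Phi\land\bigwedge_{x\in X}x\ge0$ is satisfiable. If $X=\{t\}$, it is negative exactly when the exponential-size existential formula $t<0\lor\Phi$ holds for every $t$. Both claims now follow from Theorem 8. ∎

To prove Proposition 9 we put runs into a normal form, in the spirit of [7]. For a state $r$, let $L_r$ be the set of paths $\gamma_1^*\cdots\gamma_h^*\gamma_1^*\cdots\gamma_h^*$, where $\gamma_1,\dots,\gamma_h$ are the simple cycles starting at $r$.

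**Lemma 10.** *Fix a valuation of an automaton with $n$ states and no tests. If there is a run from $(p,c)$ to $(q,c')$, then there is one whose path lies in*

$$L_{r_0}\,e_1\,L_{r_1}\cdots e_\ell\,L_{r_\ell}$$

*for some path $e_1\cdots e_\ell$ through states $p=r_0,\dots,r_\ell=q$ with $\ell<2n^2$.*

*Proof.* Mark the first and the last visit to each state. The marks cut the path into fewer than $2n$ pieces. Within each piece, delete simple cycles until none remains. This leaves a *skeleton* $e_1\cdots e_\ell$ with $\ell<2n^2$ that still carries all the marks.

Rotate each deleted cycle so that it starts at a point where its prefix weight is least. Along the rotated cycle, the counter is lowest at one of the two ends. If the rotated cycle starts at $r$, reinsert it at the marked first visit to $r$ when its weight is non-negative, and at the marked last visit otherwise. At each skeleton position, put the non-negative cycles before the negative ones, and sort each group as in $L_r$. The new path has the required form and the same total weight.

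It remains to see that the counter stays non-negative. The piece from which a cycle through $r$ was deleted both enters and leaves $r$, and it has no mark in its interior. So the first visit to $r$ is no later than the start of the piece, and the last visit is no earlier than its end. Thus non-negative cycles have only moved earlier, and negative cycles only later. The counter values just before and just after each $e_i$ have therefore not decreased.

At a single skeleton position, the values between consecutive inserted cycles first rise and then fall. They are thus at least the smaller of the entry and exit values, both of which are non-negative. By the choice of rotation, the same holds inside the cycles. ∎

The treatment of zero tests and infinite runs below follows [7, 8, 11].

*Proof of Proposition 9.* The violations of each condition are recognised by a non-deterministic Büchi automaton with at most two states. Taking a product with it creates no new loop parameter. We may therefore look for a run that visits some set $F'$ infinitely often.

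Replace each test $\ge x$ by the sequence $-x,+x$, and each test $=x$ by the sequence $-x,{=}0,+x$. The new updates cancel along any cycle. Hence every cycle has weight $\lambda t+\mu$ for some integers $\lambda,\mu$.

*Runs without zero tests.* A cycle $\gamma$ of updates, taken $k\ge0$ times, leads from counter value $d\ge0$ to $d'$ exactly when

$$d'=d+k\,w(\gamma)\ \land\ \Big(k=0\ \lor\bigwedge_{\eta\text{ prefix of }\gamma}\big(d+w(\eta)\ge0\ \land\ d'-w(\gamma)+w(\eta)\ge0\big)\Big).$$

Indeed, the value at a given point of $\gamma$ is affine in the iteration number, so it suffices to check the first and last iterations. This is a $\mathrm{PA}[t]$ formula because $k\,w(\gamma)=\lambda tk+\mu k$. A single update $e$ is described by $d'=d+w(e)\land d'\ge0$.

Apply Lemma 10 to the automaton with its zero tests removed. For each skeleton, conjoin the formulas for the successive factors, and quantify the exponents and intermediate values existentially over $\mathbb N$. The disjunction over all skeletons is a formula $E_{p,q}(c,c')$ that defines reachability without zero tests. There are exponentially many skeletons and simple cycles, so it has exponential size.

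*Arbitrary finite runs.* A shortest run between two configurations takes each zero-test transition at most once, since otherwise a configuration repeats. Reachability is thus defined by the disjunction of $E_{p,q}(c,c')$ and the formulas

$$E_{p,p_1}(c,0)\land\bigwedge_{1\le i<l}E_{q_i,p_{i+1}}(0,0)\land E_{q_l,q}(0,c'),$$

taken over all non-empty sequences $(p_1,q_1),\dots,(p_l,q_l)$ of distinct zero-test transitions. To require a non-empty run, we spell out its first transition.

*Infinite runs.* We claim that some run visits $F'$ infinitely often if and only if there is a reachable configuration $(q,c)$ with $q\in F'$ that has either

- a non-empty run back to $(q,c)$, or
- a non-empty run without zero tests to some $(q,c')$ with $c'\ge c$.

Either kind of run can be repeated forever. Conversely, take a run that visits $F'$ infinitely often. If it takes infinitely many zero tests, then some configuration $(r,0)$ recurs with a visit to $F'$ in between, which gives the first case. Otherwise, some $q\in F'$ recurs infinitely often after the last zero test. Its counter values cannot decrease forever, which gives the second case.

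Writing out this criterion with the formulas above yields $\Phi$, in exponential time. ∎

## 6 Conclusion

Parameter synthesis for one-counter automata is undecidable for reachability, Büchi, coBüchi, safety and LTL conditions. Two consecutive decreasing loops can search an interval for a multiple, and forbidding the search to succeed is enough to define multiplication.

For the four basic conditions, decidability returns when at most one parameter occurs in updates on cycles. Our reduction with two loop parameters uses further parameters outside cycles. We leave open the least total number of parameters for which synthesis is undecidable.

## A An example where the encoding of reachability fails

Proposition 12 of [11] asserts that the existence of a run from $(q,a)$ to $(q',b)$, under parameter values $\boldsymbol x$, is defined by a formula of the form

$$\exists\boldsymbol y\ge\boldsymbol 0\ \bigvee_i\Big(\theta_i(\boldsymbol x)\land\psi_i(\boldsymbol y,a,b)\land\bigwedge_j\big(f_{ij}(\boldsymbol x)>0\ \land\ f_{ij}(\boldsymbol x)\mid g_{ij}(\boldsymbol x,\boldsymbol y)\big)\Big).$$

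Here $\theta_i$ and $\psi_i$ are quantifier-free Presburger formulas, and $f_{ij}$ and $g_{ij}$ are affine with integer coefficients. The passage to the BIL fragment depends on $\psi_i$ not mentioning $\boldsymbol x$.

Consider the automaton whose only transition is $q\xrightarrow{+x}q'$. Its reachability relation is $b=a+x$. Suppose that a formula of the above form defines it.

The solutions of each $\psi_i$ over $\mathbb N$ form a finite union of linear sets, that is, sets $\boldsymbol u+\mathbb N\boldsymbol p_1+\dots+\mathbb N\boldsymbol p_l$ [4]. For every $n\in\mathbb N$, the triple $(x,a,b)=(n,0,n)$ has a witness $\boldsymbol y_n$. By the pigeonhole principle, there are $n\ne n'$ for which $(\boldsymbol y_n,0,n)$ and $(\boldsymbol y_{n'},0,n')$ use the same disjunct $i$ and the same linear set. Then $b-a$ is not constant on that set, so one of its periods $\boldsymbol p$ has different $a$- and $b$-entries.

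Keep $x=n$, and add $\big(\prod_j f_{ij}(n)\big)\,\boldsymbol p$ to $(\boldsymbol y_n,0,n)$. This preserves $\theta_i$, $\psi_i$ and every divisibility, but it changes $b-a$. The formula therefore accepts a triple with $b\ne a+x$, a contradiction.

By Theorem 4, the error cannot be repaired by any other effective translation of synthesis into a decidable theory.
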